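\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathcal X}
\newcommand{\xpq}{\mathcal X_{p,q}}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\uk}{\underline k}

\begin{document}
\title[A direct proof of Lisca's conjecture]{A direct proof of Lisca's conjecture on cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'emethi and Popescu-Pampu proved that the smoothing component of the cyclic quotient singularity $\xpq$ labelled by $\uk$, either by Christophersen and Stevens or by de Jong and van Straten, has Lisca's filling $W_{p,q}(\uk)$ as its Milnor fiber. They also proved that this manifold determines $\uk$, once the two solid tori of its boundary are numbered. We give a short proof of the whole theorem. We take the closure of a smoothing in a product of projective lines. A monomial identity provides an atlas of this closure, which shows a ruled surface with one singular fiber. That fiber, read upside down, is Lisca's surgery diagram. The classification of symplectic fillings is not used.
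\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lisca's conjecture}
Let $p>q>0$ be coprime, and write
\[
\frac p{p-q}=[a_1,\dots,a_r],\qquad \frac pq=[b_1,\dots,b_s]\qquad(a_i,b_i\geq2)
\]
as Hirzebruch--Jung continued fractions. Three families of 4-manifolds bounded by the lens space $L(p,q)$ are indexed by the same finite set $K_r(\ua)$, defined in (\ref{ss:zero}). The first consists of the Stein fillings $W_{p,q}(\uk)$ of Lisca \cite{L}. The second consists of the Milnor fibers $F_{p,q}(\uk)$ of the components $S^{CS}_{\uk}$ of the reduced miniversal base space of the cyclic quotient singularity $\xpq$, labelled by Christophersen \cite{C} and Stevens \cite{S1}. The third consists of the Milnor fibers $W(\ua,\uk)$ of the components $S^{JS}_{\uk}$, labelled by de Jong and van Straten \cite{JS}.

Lisca conjectured that $F_{p,q}(\uk)$ is diffeomorphic to $W_{p,q}(\uk)$. N\'emethi and Popescu-Pampu \cite{NP1} proved a stronger statement. It involves an \emph{order} of the boundary, that is, a numbering of its two Heegaard solid tori. A star on a manifold means that its boundary carries the preferred order recalled below. The sign $\simeq$ between starred manifolds denotes a diffeomorphism preserving both orientation and order.

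\subsection{The main result}
Our aim is a simpler proof of their theorem.

\begin{theorem}\label{main}
Let $\uk\in K_r(\ua)$.

(a) $F_{p,q}(\uk)^*\simeq W_{p,q}(\uk)^*$.

(b) $W_{p,q}(\uk)^*$, considered up to $\simeq$, determines $p$, $q$ and $\uk$.

(c) $W(\ua,\uk)^*\simeq W_{p,q}(\uk)^*$ and $S^{JS}_{\uk}=S^{CS}_{\uk}$.
\end{theorem}

The proof has three steps.

\smallskip
$\bullet$ \emph{In a smoothing with coordinates $z_0,\dots,z_{r+1}$, we let each of $z_1,\dots,z_{r+1}$ take the value $\infty$ separately. The curve at infinity is then a chain of coordinate lines, the same for all the fibers, and the pairs $(z_j,1/z_{j+1})$ are local coordinates along it.}

\smallskip
$\bullet$ \emph{The function $z_0$ is a ruling with a single singular fiber. The handle decomposition dual to the plumbing of this fiber is the definition of $W_{p,q}(\uk)$. This gives (a).}

\smallskip
$\bullet$ \emph{A count of cohomology classes recovers the numbers $a_i-k_i$. This gives (b), and reduces (c) to (a).}

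\subsection{Earlier work}
The closest predecessors are \cite{B} and \cite{NP1}. Balke \cite{B} used the birational projection $(z_0,z_1)$ to build the Milnor fiber from $\Sp^1\times\D^3$ and 2-handles. His handles are governed by some sequence representing zero, which he does not identify with the label of the component. In \cite{NP1} the inverse of the same projection is resolved by a toric modification depending on $\uk$, followed by an analysis of Taylor expansions at the remaining base points. Wahl's theorem \cite{W} then compares the affine fiber with the Milnor fiber, and Lisca's recognition criterion identifies the manifold. That criterion rests on the classification of fillings, hence on pseudoholomorphic curves. Part (c) is proved there with the same criterion and a duality theorem for supplementary cones. Later, Park, Park, Shin and Urz\'ua \cite{PPSU} and Park and Shin \cite{PS} obtained comparisons of this kind from P-resolutions, by running the semistable minimal model program.

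We keep the one-parameter smoothing of \cite{NP1}, and we arrive at the same curves. The new point is the atlas of \S\ref{sec:main}. It makes the resolution of base points and Wahl's theorem unnecessary, and the handles can be read from it without any recognition criterion. Counting $(-1)$-classes is Lisca's idea \cite[\S7]{L}. The independence of this count from the cap, and the cap and basis used in \S\ref{sec:js}, come from \cite{NP1}; we prove what we need of them, following a single meridian instead of using cone duality. Lemma (\ref{laurent}) is an elementary analogue of the Laurent phenomenon \cite{FZ}, and chains of curves with $(-1)$-curves attached are familiar from Gizatullin surfaces \cite{FKZ}.

Besides standard facts, we quote only the results which define the two labellings of the components. They are stated in (\ref{CS}) and (\ref{JSthm}).

\subsection{Organisation of the paper}
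Sections \ref{sec:gen}--\ref{sec:pic} describe the objects to be compared. Parts (a), (b) and (c) are proved in \S\ref{sec:main}, \S\ref{sec:inv} and \S\ref{sec:js}. In \S\ref{sec:concl} we deduce the other main results of \cite{NP1}.

\subsection{Conventions and notations}\label{conv}
Manifolds are oriented, corners are smoothed, and coefficients are integral unless stated otherwise. To remove a neighborhood means to remove its interior. A tubular neighborhood of a normal crossing curve is a plumbing of disc bundles over its components. It is unique up to isotopy. If the curve is the zero set of a proper holomorphic function $g$, one may take $\{|g|\leq\varepsilon\}$ for small $\varepsilon$, cf.\ \cite{D}.

\section{Generalities on continued fractions and lens spaces}\label{sec:gen}

\subsection{Sequences representing zero}\label{ss:zero}
Let $M(\underline x)$ be the tridiagonal matrix with diagonal $\underline x$ and entries $-1$ next to the diagonal. The set $K_r(\ua)$ consists of the integer sequences $\uk=(k_1,\dots,k_r)$ such that $0\leq k_i\leq a_i$ and $M(\uk)$ is positive semi-definite of rank $r-1$. (These are the admissible sequences $\uk\leq\ua$ with $[k_1,\dots,k_r]=0$.) We fix one of them and put $d_i:=a_i-k_i$.

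For indices in $\{0,\dots,r+1\}$, define $\beta_{ii}:=0$ and
\[
\beta_{ij}=\beta_{ji}:=\det M(k_{i+1},\dots,k_{j-1})\qquad(i<j),
\]
the empty determinant being $1$. Expanding the determinant gives
\begin{equation}\label{rec}
\beta_{j,m-1}+\beta_{j,m+1}=k_m\beta_{jm}\qquad(1\leq m\leq r,\ m\neq j).
\end{equation}

\begin{lemma}\label{pos}
One has $\beta_{0,r+1}=0$, and $\beta_{ij}>0$ for all other pairs $i<j$.
\end{lemma}

\begin{proof}
These numbers are principal minors of $M(\uk)$, so they are non-negative, and $\beta_{0,r+1}=\det M(\uk)=0$. Suppose that a proper block $M(k_{i+1},\dots,k_{j-1})$ annihilates a vector. Extended by zeros, this vector is isotropic for $M(\uk)$, hence lies in its kernel. Its first or last entry is zero, so the tridiagonal equations force all its entries to be zero.
\end{proof}

In particular, the positive vector $(\beta_{01},\dots,\beta_{0r})$ lies in the kernel of $M(\uk)$.

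\subsection{The order}\label{ss:order}
A lens space is the union of two solid tori along a torus, which is unique up to isotopy \cite{Bo}. An \emph{order} \cite{NP1} is a numbering $(L_1,L_2)$ of these solid tori, up to isotopy. It is specified by the core of either of them.

Let $\Pi(\underline x)$ be the plumbing of a chain of spheres with self-intersections $-x_1,\dots,-x_n$. The meridians of the first and last spheres are the cores of complementary solid tori of $\partial\Pi(\underline x)$. Calling these $L_1$ and $L_2$ respectively gives the \emph{preferred order}.

The surface $\xpq$ is the quotient of $\C^2$ by the maps $(x,y)\mapsto(\zeta x,\zeta^qy)$, where $\zeta^p=1$. Its link is $L(p,q)=\partial\Pi(\ub)$. In the minimal resolution, the $x$-axis meets the first exceptional curve and the $y$-axis meets the last one. Thus the core of $L_1$ lies on the $x$-axis. Its self-linking number in $\Q/\Z$ is $(M(\ub)^{-1})_{11}=q/p$, up to a universal sign. Hence the oriented and ordered lens space $L(p,q)^*$ determines $p$ and $q$.

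\section{The manifolds $W_{p,q}(\uk)$, following Lisca}

\subsection{The definition}
Surgery on a linear chain of unknots with framings $k_1,\dots,k_r$ produces $\Sp^1\times\Sp^2=\partial(\Sp^1\times\D^3)$. For each $i$, draw $d_i$ parallel meridians of the $i$-th unknot, each with framing $-1$. Attaching 2-handles to $\Sp^1\times\D^3$ along these circles gives $W_{p,q}(\uk)$ \cite[\S1]{L}. The chosen identification with $\Sp^1\times\Sp^2$ is irrelevant, since every diffeomorphism of $\Sp^1\times\Sp^2$ extends over $\Sp^1\times\D^3$ \cite{G}. In the preferred order of the boundary, the core of $L_1$ is a meridian of the first unknot.

\subsection{The dual description}
Let $P(\ua,\uk)$ be the plumbing of a chain of spheres $V_1,\dots,V_r$ with $V_i^2=-a_i$, together with $d_i$ disjoint $(-1)$-spheres attached to each $V_i$. It contains a tubular neighborhood $\Pi(\ua)$ of the chain.

\begin{lemma}\label{dual}
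The boundary of $P(\ua,\uk)$ is $\Sp^1\times\Sp^2$. The complement of $\Pi(\ua)$ in the closed manifold $P(\ua,\uk)\cup(\Sp^1\times\D^3)$, with the preferred order of $\partial\Pi(\ua)$, is $W_{p,q}(\uk)^*$.
\end{lemma}

\begin{proof}
One obtains $P(\ua,\uk)$ from $\Pi(\ua)$ by attaching 2-handles along $(-1)$-framed meridians. Turn these handles upside down, as in \cite[\S5.5]{GS}. With its orientation reversed, $\partial P(\ua,\uk)$ is the surgery on a chain with framings $a_i$ and on $d_i$ meridians of its $i$-th member with framing $+1$. The dual handles are attached along $0$-framed meridians of the $(+1)$-circles.

Blow down the $(+1)$-circles. The framings of the chain become $a_i-d_i=k_i$, and the attaching circles become $(-1)$-framed meridians of its members. This is Lisca's diagram. A meridian of the first member, drawn away from the other circles, is unaffected, so the orders agree.
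\end{proof}

\section{The smoothing components,\\ following Christophersen and Stevens}

\subsection{Milnor fibers}
Over an irreducible component of the reduced miniversal base space, the smooth fibers are parametrized by a connected set. Hence any one-parameter smoothing induced from the component computes its Milnor fiber. The boundary of this fiber is identified with the link up to isotopy, and so inherits the preferred order.

\subsection{The equations}
The invariant monomials $z_0=x^p$, $z_1=x^{p-q}y,\dots,z_{r+1}=y^p$, related by $z_{i-1}z_{i+1}=z_i^{a_i}$, embed $\xpq$ in $\C^{r+2}$. Christophersen and Stevens write the equations of $\xpq$ in a form adapted to $\uk$. In their family over $S^{CS}_{\uk}$, each factor $z_i^{d_i}$ may be deformed to any monic polynomial of degree $d_i$. We choose
\[
f_i:=z_i^{d_i}+t\ \ \text{if } d_i>0,\qquad f_i:=1\ \ \text{if } d_i=0.
\]

\begin{theorem}[\cite{C,S1}; see also \cite{S2}]\label{CS}
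(i) There is a flat deformation $(\X',0)\subset\C_t\times\C^{r+2}$ of $(\xpq,0)$, induced from $S^{CS}_{\uk}$, on which
\begin{equation}\label{eqs}
z_{i-1}z_{i+1}=z_i^{k_i}f_i\qquad(1\leq i\leq r).
\end{equation}

(ii) Every irreducible component of the reduced miniversal base space is one of the $S^{CS}_{\uk}$.
\end{theorem}

The other equations of $\X'$ will not be needed. Part (ii), which relies on \cite{KS}, is used only for (\ref{main})(c).

\section{Picture deformations,\\ following de Jong and van Straten}\label{sec:pic}

\subsection{The decorated curve}\label{ss:curve}
Put $l_i:=2+\sum_{j\leq i}(a_j-2)$, so that $l_r=s+1$. Take smooth plane branches $C_1,\dots,C_r$ with $C_i\cdot C_j=l_i-1$ for $i<j$, and a Milnor ball $B$ for their union $C$. Blow up the first $l_i$ infinitely near points of each $C_i$. The exceptional divisor consists of a chain $S_1,\dots,S_s$ with $S_h^2=-b_h$, which contracts to $\xpq$, and of $r$ curves of self-intersection $-1$. The $i$-th of these joins $S_{l_i-1}$ to the strict transform $\tilde C_i$. This is the presentation of $\xpq$ used in \cite[\S6.4]{JS}.

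Thus the blown-up ball is $\Pi(\ub)$ with $r$ further 2-handles. The $i$-th one is attached along a meridian of $S_{l_i-1}$ and has cocore $\tilde C_i$. Removing tubular neighborhoods of the $\tilde C_i$ gives back $\Pi(\ub)$.

\subsection{Its deformations}
A \emph{picture deformation} deforms the $C_i$ into pairwise transverse discs $D_i\subset B$, and deforms the divisor $l_i\cdot0$ of $C_i$ into $l_i$ distinct marked points of $D_i$. Every intersection point must be marked on all the discs through it. Let $P_1,\dots,P_n\in B$ be the marked points. The \emph{incidence matrix} $\mathcal I$ has $\mathcal I_{ij}=1$ if $P_j\in D_i$, and $\mathcal I_{ij}=0$ otherwise. By construction,
\begin{equation}\label{gram}
(\mathcal I\mathcal I^{T})_{ii}=l_i,\qquad(\mathcal I\mathcal I^{T})_{ij}=l_i-1\quad(i<j).
\end{equation}
Let $\Delta\mathcal I$ be obtained from $\mathcal I$ by subtracting from each row but the first the preceding row of $\mathcal I$. Let $\tilde B$ be the blow-up of $B$ at the $P_j$, and let $T_i$ be a tubular neighborhood of the strict transform $\tilde D_i$.

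\begin{theorem}[{\cite[(4.4), (5.1), (6.18)]{JS}}]\label{JSthm}
(i) A picture deformation induces a smoothing of $\xpq$ with Milnor fiber $\tilde B\setminus\bigcup T_i$. The identification of its boundary with the link, presented as in (\ref{ss:curve}), is the identity on $\partial B$ outside a thin neighborhood of $\partial C$ (see also \cite[\S3.3]{NP2}).

(ii) Up to permutations of columns, the incidence matrices are indexed by $\uk\in K_r(\ua)$. For each $i$, the matrix $\Delta\mathcal I$ has $d_i$ columns equal to the $i$-th unit vector. Each of its other columns has two or three non-zero entries.
\end{theorem}

The latter columns record the triangles of a triangulated $(r+1)$-gon associated with $\uk$. Choose any picture deformation whose matrix has index $\uk$. Its Milnor fiber is $W(\ua,\uk)$, and $S^{JS}_{\uk}$ is the component from which its smoothing is induced.

\section{From the equations to Lisca's handles}\label{sec:main}

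\subsection{A monomial identity}
Regard $t,z_0,z_1$ as independent variables, and define $z_2,\dots,z_{r+1}\in\C(t,z_0,z_1)$ by (\ref{eqs}). Each triple $(t,z_j,z_{j+1})$ generates this field, hence is algebraically independent.

Let $0\leq j<i\leq r$. Raise the equation $z_{m-1}z_m^{-k_m}z_{m+1}=f_m$ to the power $\beta_{jm}$, and multiply over $j<m\leq i$. By (\ref{rec}) the intermediate variables cancel, leaving
\begin{equation}\label{ident}
z_{i+1}^{\beta_{ji}}=z_j^{-1}\,z_i^{\beta_{j,i+1}}\prod_{m=j+1}^{i}f_m^{\beta_{jm}}.
\end{equation}
For $(j,i)=(0,r)$ we recover one of Christophersen's equations:
\begin{equation}\label{top}
z_0\,z_{r+1}^{\beta_{0r}}=\prod_{m=1}^rf_m^{\beta_{0m}}.
\end{equation}

\begin{lemma}\label{laurent}
Let $\epsilon=\pm1$, and let $i,j\in\{0,\dots,r+1\}$ satisfy $\epsilon(i-j)\geq2$. Then $z_i$ is a polynomial in $t$, $z_j^{-1}$, $z_{j+\epsilon}$. This polynomial is divisible by $z_j^{-1}$, and also by $z_{j+\epsilon}$ if $1\leq j\leq r$.
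\end{lemma}

\begin{proof}
Reversing the indices if necessary, assume $\epsilon=1$. Suppose that $z_{j+1},\dots,z_i$ belong to the polynomial ring $\C[t,z_j^{-1},z_{j+1}]$. By (\ref{ident}) and (\ref{pos}), a positive power of $z_{i+1}$ belongs to it and is divisible by $z_j^{-1}$. By unique factorization, the same holds for $z_{i+1}$. If $j\geq1$, then $\beta_{j,i+1}>0$, so divisibility by $z_{j+1}$ passes from $z_i$ to $z_{i+1}$. The lemma follows by induction.
\end{proof}

\subsection{The affine charts}
Let $\X\subset\C\times\C^{r+2}$ be the irreducible threefold with coordinate ring $\C[t,z_0,\dots,z_{r+1}]\subset\C(t,z_0,z_1)$, and let $X_t$ be its fibers. Lemma (\ref{laurent}) says that, once $z_j$ is inverted, this ring is generated by $t$, $z_j^{\pm1}$ and the neighbors of $z_j$. Hence
\begin{equation}\label{chart}
\X\cap\{z_j\neq0\}\cong\{z_{j-1}z_{j+1}=z_j^{k_j}f_j,\ z_j\neq0\}\subset\C^4\qquad(1\leq j\leq r),
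\end{equation}
both sides being irreducible of dimension three. For $j=0$ and $j=r+1$ we get $\C\times\C^*\times\C$, with coordinates $(t,z_0,z_1)$ and $(t,z_{r+1},z_r)$.

\begin{proposition}\label{affine}
Away from the origin, $\X$ is smooth and $t$ is a submersion. Moreover $X_0=\xpq$ and $(\X,0)=(\X',0)$.
\end{proposition}

\begin{proof}
By (\ref{top}), the only point of $\X$ where all the $z_j$ vanish is the origin. So the charts cover its complement. For every $t$, the non-zero roots of $z_j^{k_j}f_j$ are simple, which gives the first assertion.

A solution of (\ref{eqs}) with all $z_i\neq0$ lies on the graph of our rational functions, hence on $\X$. Such solutions are dense in $\xpq$. They are also dense in $\X'$, which is a reduced irreducible germ, being flat over $\C_t$ with reduced irreducible special fiber. Thus $\X$ contains $\xpq$ and $\X'$. Each chart meets $\{t=0\}$ in an irreducible surface, so $X_0=\xpq$. Any local branch of $\X$ at the origin meets $\{t=0\}$ in a surface, hence contains $(\xpq,0)$. As $\X$ is smooth along $\xpq\setminus0$, there is only one branch, namely $\X'$.
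\end{proof}

\subsection{The charts at infinity}
Let $\widehat\X$ be the closure of $\X$ in $\C_t\times\C_{z_0}\times(\PP^1)^{r+1}$, with fibers $\widehat X_t$. Consider the coordinate lines
\[
V_j:=\{(0,\dots,0,z_j,\infty,\dots,\infty)\}\subset\C\times(\PP^1)^{r+1}\qquad(0\leq j\leq r).
\]
They form a chain $V$, in which $V_0\cong\C$ and $V_j\cong\PP^1$ for $j\geq1$.

\begin{proposition}\label{infty}
One has $\widehat\X\setminus\X=\C\times V$. At the points of $\C\times V_j$ where $z_j\neq\infty$, the threefold $\widehat\X$ is smooth, with local coordinates
\[
t,\qquad u:=z_j,\qquad v:=1/z_{j+1}.
\]
For every $t$, the curve $V$ has normal crossings in $\widehat X_t$, and $V_j^2=-a_j$ for $j\geq1$.
\end{proposition}

\begin{proof}
Fix $j$. We claim that the rational functions $z_i$ for $i<j$, and $w_i:=1/z_i$ for $i>j$, are regular near the plane $\{v=0\}\subset\C^3_{t,u,v}$ and vanish on it. For $i<j$ this is (\ref{laurent}). For $i>j$ we prove it together with the same claim for $\rho_i:=z_{i-1}/z_i$. We have $w_{j+1}=v$ and $\rho_{j+1}=uv$, while (\ref{eqs}) reads
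\[
\rho_{i+1}=\frac{\rho_i\,w_i^{a_i-2}}{f_i\,w_i^{d_i}},\qquad w_{i+1}=\rho_{i+1}w_i .
\]
The denominator is $1$ if $d_i=0$ and $1+tw_i^{d_i}$ otherwise. Since $a_i\geq2$, the claim follows by induction.

Consequently, over a neighborhood of that plane, $\widehat\X$ is the graph of a regular map of $(t,u,v)$, and the plane corresponds to $\C\times(V_j\cap\{z_j\neq\infty\})$. At any point of $\widehat\X\setminus\X$ there is a $j$ with $z_j\neq\infty$ and $z_{j+1}=\infty$, because $z_0$ is finite. This proves the first two assertions. The curves $V_j$ and $V_{j+1}$ cross as the axes of the $j$-th chart.

For $j\geq1$, the differential $dz_{j-1}$ is a section of the conormal bundle of $V_j$ in $\widehat X_t$. It does not vanish at $z_j=\infty$, where $z_{j-1}$ is a local coordinate. Elsewhere $z_{j-1}=u^{k_j}f_j(u)\,v$, so it has $k_j+d_j=a_j$ zeros, counted with multiplicity. Hence $V_j^2=-a_j$.
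\end{proof}

\subsection{The ruling}
Put $Y_t:=\widehat X_t\cap\{|z_0|\leq1\}$. The two charts with $j=0$ show that $(t,z_0,z_1)$ identifies $\widehat\X\cap\{z_0\neq0\}$ with $\C\times\C^*\times\PP^1$. In particular $\partial Y_t=\Sp^1\times\PP^1$.

\begin{proposition}\label{ruling}
For $t\neq0$, the fiber $\{z_0=0\}$ of $\widehat X_t$ consists of $V_1,\dots,V_r$ and of disjoint $(-1)$-curves, $d_j$ of which are attached transversally to $V_j$. Hence $Y_t$ is the plumbing $P(\ua,\uk)$.
\end{proposition}

\begin{proof}
Let $\xi$ be one of the $d_j$ roots of $f_j$; it is non-zero. By (\ref{chart}), the equations $z_{j-1}=0$, $z_j=\xi$ define an affine line in $X_t$, with coordinate $z_{j+1}$. By (\ref{laurent}), all of $z_0,\dots,z_{j-1}$ vanish on it. So these lines lie in the fiber and are pairwise disjoint.

Conversely, take a point of $X_t$ with $z_0=0$. By (\ref{top}) some $f_m$ vanishes there, so $z_m\neq0$. If $z_j$ is the first non-zero coordinate, then $1\leq j\leq r$, and (\ref{eqs}) gives $f_j=0$. Thus the point lies on one of the lines.

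The closure $E$ of such a line is $\{u=\xi\}$ in the $j$-th chart at infinity. So it meets $V$ once, transversally, on $V_j$. Its conormal section $dz_j$ does not vanish at that point. Along the affine line, $z_{j-1}$ and $z_{j+1}$ are local coordinates and $z_j-\xi$ is a unit times $z_{j-1}z_{j+1}$. So the section has a single zero, which is simple, and $E^2=-1$.

Finally, $z_0$ is proper and has no critical point outside this fiber. By (\ref{conv}), $Y_t$ is a tubular neighborhood of the fiber.
\end{proof}

\subsection{The identification}\label{ss:ident}
\begin{proof}[Proof of (\ref{main})(a)]
We first locate the Milnor fiber in $Y_t$. Let $\mathbb B\subset\C^{r+2}$ be a small Milnor ball. In $Y_0$, the zero set of $1/z_{r+1}$ is $V\cap Y_0$. So for $R$ large, $\{|z_{r+1}|\geq R^p\}$ is a tubular neighborhood of this curve. Its complement is the image of the bidisc $\{|x|\leq1,\ |y|\leq R\}$. By radial scaling, this image is $\xpq\cap\mathbb B$ with a collar added. The first solid torus of its boundary is $\{|z_0|=1,\ |z_1|\leq R\}$, whose core is on the $x$-axis.

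By (\ref{affine}) and (\ref{infty}), Ehresmann's theorem trivializes the family $Y_t\setminus\mathbb B$ for small $t$, preserving each $V_j$ and the coordinates on $\partial Y_t=\Sp^1\times\PP^1$. Fix a small $t\neq0$. Since $X_t\cap\mathbb B$ is the Milnor fiber of $S^{CS}_{\uk}$, we obtain a tubular neighborhood $N$ of $V\cap Y_t$ such that
\[
F:=Y_t\setminus N,\quad\text{ordered by}\quad L_1=\Sp^1\times\{|z_1|\leq R\}\subset\partial Y_t,
\]
represents $F_{p,q}(\uk)^*$.

Write $N=\Pi(\ua)\cup H$, where $\Pi(\ua)$ is a neighborhood of $V_1\cup\dots\cup V_r$ and $H$ is a disc bundle over the remaining annulus of $V_0\cap Y_t$. Its outer end is $\Sp^1\times\{|z_1|\geq R\}$. Extend this trivialization to $H=\Sp^1\times[0,1]\times\D^2$. The inner end $\Sp^1\times\{0\}\times\D^2$ is a neighborhood of a meridian of $V_1$ in $\partial\Pi(\ua)$.

Now glue $\Sp^1\times\D^3$ to $Y_t$, using $\partial\D^3=\PP^1$. By (\ref{ruling}) and (\ref{dual}),
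\[
W_{p,q}(\uk)=F\cup H\cup(\Sp^1\times\D^3)=F\cup(\Sp^1\times G),
\]
where $G:=([0,1]\times\D^2)\cup\D^3$ is a 3-ball. Its boundary is the union of the disc $G_0:=\{0\}\times\D^2$ and the complementary disc $G_1$. The piece $\Sp^1\times G$ meets $F$ exactly along $\Sp^1\times G_1$, which is $L_1$ enlarged by a collar in $\partial F$. As $G\cong G_1\times[0,1]$, this piece is an external collar on that solid torus. Absorbing it gives an orientation-preserving diffeomorphism $F\to W_{p,q}(\uk)$ which takes the core of $L_1$ to the core of $\Sp^1\times G_0$. The latter is a meridian of $V_1$, so the order is preserved.
\end{proof}

\section{Recovering $\uk$ from the manifold}\label{sec:inv}

\subsection{The invariant}
Let $W^*$ be a compact 4-manifold with ordered boundary $L(p,q)^*$. Since the boundary is a rational homology sphere, each $x\in H^2(W)$ has a square $x^2\in\Q$. Let $\gamma\in H^2(\partial W)$ be Poincar\'e dual to the core of $L_2$. For $1\leq i\leq r$, put $\lambda_i:=\det M(a_{i+1},\dots,a_r)$ and $\theta_i:=(M(\ua)^{-1})_{ii}$, and define
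\[
n_i(W^*):=\#\{x\in H^2(W)\ :\ x|_{\partial W}=\lambda_i\gamma,\ \ x^2=\theta_i-1\}.
\]
The substitution $x\mapsto-x$ shows that the sign of $\gamma$ does not matter. Hence $n_i$ is invariant under $\simeq$.

\begin{lemma}\label{count}
Let $Z=W\cup U$ be a closed 4-manifold, where $U$ is a ball with $r$ two-handles attached. Let $c_1,\dots,c_r$ be a basis of $H_2(U)$ with intersection matrix $-M(\ua)$, and $c_1^*,\dots,c_r^*$ the dual basis of $H^2(U)$. If $c_r^*|_{\partial U}=\pm\gamma$, then
\[
n_i(W^*)=\#\{e\in H_2(Z)\ :\ e^2=-1,\ \ e\cdot c_j=\delta_{ij}\ \text{for all } j\}.
\]
\end{lemma}

\begin{proof}
We may assume $c_r^*|_{\partial U}=\gamma$. The Poincar\'e dual of $c_j$ is $c_{j-1}^*-a_jc_j^*+c_{j+1}^*$, where $c_0^*=c_{r+1}^*=0$, and it restricts to zero on $\partial U$. Descending induction gives $c_i^*|_{\partial U}=\lambda_i\gamma$.

Since $H^1(\partial W)=0$, the Mayer--Vietoris sequence shows that $e\mapsto x:=e|_W$ is a bijection from the classes $e\in H^2(Z)$ with $e|_U=c_i^*$ to the classes $x$ with $x|_{\partial W}=\lambda_i\gamma$. Over $\Q$, the intersection form of $Z$ is the orthogonal sum of those of $W$ and $U$. So $e^2=x^2+(c_i^*)^2=x^2-\theta_i$. Poincar\'e duality in $Z$ finishes the proof.
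\end{proof}

\subsection{Its value on Lisca's manifolds}
\begin{proposition}\label{nlisca}
$n_i(W_{p,q}(\uk)^*)=a_i-k_i$.
\end{proposition}

\begin{proof}
By (\ref{dual}), the previous lemma applies to $Z=P(\ua,\uk)\cup(\Sp^1\times\D^3)$, $U=\Pi(\ua)$ and $c_j=[V_j]$. Indeed, $c_r^*$ is dual to a disc bounded by a meridian of $V_r$.

Let $V_j'$ be the sum of $[V_j]$ and the classes of the $(-1)$-spheres $E$ attached to $V_j$. The $V_j'$ are orthogonal to all the $E$, and their intersection matrix is $-M(\uk)$. As $Z$ arises from the plumbing by adding a 3-handle and a 4-handle, $H_2(Z)$ is the quotient of $H_2(P(\ua,\uk))$ by the radical of its form. Therefore
\[
H_2(Z)=\Lambda\oplus\bigoplus_E\Z E,
\]
where $\Lambda$ is negative definite and is generated by the $V_j'$, with $\sum_j\beta_{0j}V_j'=0$. A class $e$ of square $-1$ lies in one of these orthogonal summands. If $e\in\Lambda$, then $\sum_j\beta_{0j}\,e\cdot V_j=0$, which excludes $e\cdot V_j=\delta_{ij}$. So the classes to be counted are those of the $d_i$ spheres $E$ attached to $V_i$.
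\end{proof}

The ordered boundary determines $p$ and $q$ by (\ref{ss:order}), and the numbers $n_i$ then determine $\uk$. This proves (\ref{main})(b).

\section{From the pictures to Lisca's handles}\label{sec:js}

\subsection{The invariant of a picture deformation}
\begin{proposition}\label{njs}
$n_i(W(\ua,\uk)^*)=a_i-k_i$.
\end{proposition}

\begin{proof}
Close $\tilde B$ with a ball $B'$. The exceptional curves $E_1,\dots,E_n$ form an orthogonal basis of the second homology of $Z:=\tilde B\cup B'$, so the classes of square $-1$ are the $\pm E_j$. We have $Z=W(\ua,\uk)\cup U$, where $U:=B'\cup T_1\cup\dots\cup T_r$ is a ball with 2-handles whose cores are the $\tilde D_i$. Let $\Sigma_i\in H_2(U)$ be the class of the $i$-th handle. Put $\Sigma_0:=0$ and $c_i:=\Sigma_i-\Sigma_{i-1}$. Then
\[
\Sigma_i\cdot E_j=\mathcal I_{ij},\qquad c_i\cdot E_j=(\Delta\mathcal I)_{ij},\qquad\Sigma_i\cdot\Sigma_j=-(\mathcal I\mathcal I^T)_{ij}.
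\]
By (\ref{gram}), $c_1^2=-l_1=-a_1$ and $c_i^2=-(l_i-l_{i-1}+2)=-a_i$ for $i>1$. For $i<j$, the product $\Sigma_i\cdot c_j$ is $1$ if $j=i+1\geq2$ and $0$ otherwise. So the $c_i$ have intersection matrix $-M(\ua)$.

Since $c_r^*(\Sigma_i)=\delta_{ir}$, the class $c_r^*$ is dual to the cocore of $T_r$. Its boundary is isotopic to a meridian of the knot $\partial C_r$ in $\partial B$. By (\ref{JSthm})(i), this circle corresponds in the link to a meridian of the cocore $\tilde C_r$, that is, to the attaching circle of the $r$-th handle of (\ref{ss:curve}). This is a meridian of $S_{l_r-1}=S_s$, hence the core of $L_2$.

Thus (\ref{count}) applies, and $n_i$ is the number of columns of $\Delta\mathcal I$ equal to the $i$-th unit vector up to sign. By (\ref{JSthm})(ii), this number is $d_i$.
\end{proof}

\subsection{The identification}
\begin{proof}[Proof of (\ref{main})(c)]
By (\ref{CS})(ii), $S^{JS}_{\uk}=S^{CS}_{\underline h}$ for some $\underline h\in K_r(\ua)$. By part (a),
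\[
W(\ua,\uk)^*\simeq F_{p,q}(\underline h)^*\simeq W_{p,q}(\underline h)^*.
\]
Comparing (\ref{njs}) with (\ref{nlisca}) gives $\underline h=\uk$.
\end{proof}

\section{Final conclusions}\label{sec:concl}
\numberwithin{equation}{section}
\setcounter{equation}{0}

Two further results of \cite{NP1} now follow. The first is immediate from (a) and (b).

\begin{corollary}
No diffeomorphism between the Milnor fibers of two different components $S^{CS}_{\uk}$ preserves both the orientation and the order.
\end{corollary}

\begin{corollary}
Fix a small $t\neq0$. Blow up $\PP^2$ minimally so as to resolve the indeterminacies of the rational function $z_{r+1}(z_0,z_1)$ which lie in $\C^2$. The total transform of the line at infinity and the line $z_0=0$ is a chain with self-intersections $1,1-a_1,-a_2,\dots,-a_r$, numbered from $0$ to $r$, with $a_j-k_j$ disjoint $(-1)$-curves attached to its $j$-th member for $j\geq1$. The complement of the chain is $X_t$, which is orientation-preserving diffeomorphic to the interior of $F_{p,q}(\uk)$.
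\end{corollary}

\begin{proof}
The map $(z_0,z_1):\widehat X_t\to\C\times\PP^1$ is a proper birational morphism of smooth surfaces. It is an isomorphism over $\{z_0\neq0\}$ and over a neighborhood of $\{z_1=\infty\}$. So it is a sequence of blow-ups over the line $z_0=0$ of $\C^2$, whose strict transform is $V_1$. It resolves $z_{r+1}$, which is a coordinate on $\widehat X_t$. It is minimal, because its only exceptional $(-1)$-curves are the curves $E$ of (\ref{ruling}), on which $z_{r+1}$ takes both finite and infinite values.

Perform the same blow-ups on $\PP^2$. There the line $z_0=0$ starts with self-intersection $1$ instead of $0$, which gives the stated chain. Finally, $X_t$ is a product over $\{z_0\neq0\}$, so it is diffeomorphic to $X_t\cap\{|z_0|<1\}$. This in turn is diffeomorphic to the interior of the manifold $F$ of (\ref{ss:ident}).
\end{proof}

\end{document}
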